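# Small dense subgraphs of random Cayley graphs and the sum-capture problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of edges between any two sets of at most $t$ vertices in a graph that is obtained by keeping each colour class of a proper edge colouring with probability $p$. For $t\le 1/p$, the average degree between such sets is at most $\exp\big(\log^2 t/(4\log(1/p))\big)$, up to logarithmic factors. The proof handles subgraphs with far fewer colours than vertices, for which a direct union bound fails.

We apply this bound to the sum-capture problem. Up to logarithmic factors, a random set of $q=n^\alpha$ elements in a group of order $n$ captures at most $q^{1+\alpha/(4(1-\alpha))}$ products of two sets of size $q$ when $\alpha\le1/2$, and at most $q^{7/4}n^{-1/4}+q^3/n$ when $\alpha\ge 1/2$. This answers Steinberger's problem of improving the known bounds, for every $0<\alpha<2/3$. At $\alpha=1/2$ the exponent of $q$ drops from $3/2$ to $5/4$. The conjectured exponent $1$ is not reached.

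*Key words and phrases:* random Cayley graphs, sum-capture, proper edge colourings, small-set expansion.

## 1. Introduction and main results

Let $\Gamma$ be a bipartite graph with sides $X$ and $Y$, whose edges are coloured by a set $\Sigma$. We assume that the colouring is *proper*, that is, edges with a common vertex have different colours. Let $n\ge3$ be an integer with $|X|,|Y|,|\Sigma|\le n$. For sets $A$ and $B$ on opposite sides, let $r_{A,B}(s)$ be the number of edges of colour $s$ between them, and for $S\subset\Sigma$ put
$$
e_S(A,B)=\sum_{s\in S}r_{A,B}(s).
$$
In the main example, $X$, $Y$ and $\Sigma$ are copies of a finite group and the edge $(x,y)$ has colour $xy$. Then $e_S(A,B)$ counts the pairs in $A\times B$ whose product lies in $S$.

A random set $S\subset\Sigma$ is *$p$-spread*, for $0<p<1$, if
$$
\mathbb P(T\subset S)\le p^{|T|}\qquad\text{for every }T\subset\Sigma .
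$$
This holds if the colours are kept independently with probability $p$, and if $S$ is uniform among the sets of size $p|\Sigma|$. It also holds for the set of values of $q$ successive draws, each of which takes any given value with conditional probability at most $p/q$. We look for a function $\Theta$, as small as possible, such that with high probability
$$
e_S(A,B)\le t\,\Theta(t)\qquad\text{whenever }|A|,|B|\le t. \tag{1.1}
$$

If single edges were kept independently, a union bound over $A$ and $B$ would give (1.1) with $\Theta(t)$ of order $pt+\log n$. Here whole colour classes are kept or discarded together. A dense subgraph on $t$ vertices may use only $d\ll t$ colours, and the probability $p^d$ that they all survive cannot pay for the choice of the vertices.

One case of (1.1) arises in security proofs for hash functions, signatures and block ciphers [7, 9, 11]. For a subset $S$ of a finite group $G$, let
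$$
\operatorname{cap}(S)=\max_{|A|=|B|=|S|}\big|\{(a,b)\in A\times B: ab\in S\}\big| .
$$
The *sum-capture problem* is to bound $\operatorname{cap}(S)$ for a random set $S$ of size $q$. When $q=|G|^{1/2}$, Fourier analysis gives about $q^{3/2}$, while the conjectured value is about $q$ [11, 14]. We prove the bound $q^{5/4}$, up to logarithmic factors, in every finite group.

### 1.1. The number of colours in a dense subgraph

Our first result relates the degree of a subgraph to its size and to the number of colours it uses.

**Definition 1.1.** Let $1\le t\le n$ and $\theta,d\ge1$. A subgraph $H$ of $\Gamma$ is a *$(t,\theta,d)$-graph* if:

1. it has at most $t$ vertices on each side, at least $\theta t$ edges, and minimal degree at least $\theta$;
2. it uses at most $d$ colours, none of them on more than a fraction $4/d$ of its edges.

**Theorem A.** *Let $S$ be $p$-spread. With probability at least $1-1/n$, every $(t,\theta,d)$-graph whose colours lie in $S$, and for which $\theta d\le t$ and $pd\le1/2$, satisfies*
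$$
\theta\le c_0(\log n)^{16}\exp\left(\frac{\log d\,\log(t/d)}{\log(1/p)}\right).
$$
*Here $c_0$ is an absolute constant.*

The proof applies a union bound only to sets that can be described by fewer than $d$ symbols. Such sets may be very large. Starting from a short list of vertices, we alternate two operations. One passes to the neighbours of the current set along a short list of colours. The other keeps the vertices that are adjacent to a short list of vertices. If Theorem A failed, the operations could be scheduled so that the current set stays of bounded size while containing more and more vertices of $H$.

This alternation is the pattern of backbone and hair steps in the caterpillar algorithm of Bhaskara, Charikar, Chlamtáč, Feige and Vijayaraghavan [6] for the densest subgraph problem. Generating vertex sets from a few colours is also a tool of Conlon, Fox, Pham and Yepremyan [8]. The additional difficulty here is that each operation behaves well only after some exceptional colours are discarded, and these colours depend on all earlier choices.

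### 1.2. Edges between small sets

For $t\ge 1$, set
$$
\Theta_p(t)=
\begin{cases}
\exp\left(\dfrac{\log^2t}{4\log(1/p)}\right), & t\le p^{-1},\\[2mm]
(pt^2)^{1/4}, & p^{-1}\le t\le p^{-3/2},\\[1mm]
pt, & t\ge p^{-3/2}.
\end{cases}
$$
This function is continuous and satisfies $\Theta_p(t)\ge\max\{1,pt\}$.

**Theorem B.** *Let $S$ be $p$-spread. With probability at least $1-1/n$, for every $1\le t\le n$ and all $A\subset X$, $B\subset Y$ with $|A|,|B|\le t$,*
$$
e_S(A,B)\le c_1(\log n)^{25}\,t\,\Theta_p(t).
$$
*Here $c_1$ is an absolute constant.*

The closest earlier work is that of Alon and Pham [4]. They proved that a random Cayley graph of density $p$ on an abelian group has independence number at most $p^{-3/2}$, up to logarithmic factors. Their covering arguments are aimed at independent sets, but they also lead to (1.1) with $\Theta(t)$ of order $pt+t^{1/3}$, again up to logarithms. We use a version of these arguments in Lemma 2.4. The contribution of Theorem B is in the range $t<p^{-3/2}$, where it goes below the exponent $1/3$. In particular, $\Theta_p(t)\le t^{1/4}$ for $t\le1/p$, and the exponent tends to zero with $\log t/\log(1/p)$.

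For a Cayley graph with $k$ random generators in a group of order $n$, the results of Naor [12] and of Sah, Sawhney and Zhao [13] bound the average degree inside every set of size $t\ge 2$ by a multiple of $kt/n+\sqrt{k\log t}$. Theorem B, applied to the colouring $xy^{-1}$, gives $\Theta_{k/n}(t)$ up to logarithms. For example, if $k=n^{1/3}$ and $t=n^{1/2}$, then $\sqrt k=t^{1/3}=n^{1/6}$, whereas $\Theta_{k/n}(t)=n^{3/32}$. For the dense case $p=1/2$, where the logarithms are the main issue, see [10].

### 1.3. The sum-capture problem

**Theorem C.** *Let $G$ be a group of order $n\ge 3$, and let $S$ be a uniformly random subset of size $q=n^\alpha$, where $0<\alpha<1$. With probability at least $1-1/n$,*
$$
\operatorname{cap}(S)\le c_1(\log n)^{25}\cdot
\begin{cases}
q^{\,1+\frac{\alpha}{4(1-\alpha)}}, & 0<\alpha\le1/2,\\[1mm]
q^{7/4}\,n^{-1/4}, & 1/2\le\alpha\le3/5,\\[1mm]
q^3/n, & 3/5\le\alpha<1 .
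\end{cases}
$$

For abelian groups, the bound $q^3/n+4q^{3/2}\sqrt{\log n}$ goes back to Babai [5] and is stated in this form by Steinberger [14]. It is essentially sharp for $\alpha\ge2/3$; see also [3]. Kiltz, Pietrzak and Szegedy [9] proved the bound $q^{1+2\alpha}$ for $\alpha\le1/4$. Steinberger [14] posed the problem of finding better bounds for $0<\alpha<2/3$, and especially for $1/4<\alpha<2/3$.

Theorem C gains a power of $q$ at every point of this range. The table lists some exponents of $q$.

| $\alpha$ | $1/10$ | $1/4$ | $1/3$ | $1/2$ | $3/5$ |
|---|---|---|---|---|---|
| Bounds in [5, 9, 14] | $6/5$ | $3/2$ | $3/2$ | $3/2$ | $3/2$ |
| Method of [4] | $4/3$ | $4/3$ | $4/3$ | $4/3$ | $4/3$ |
| Theorem C | $37/36$ | $13/12$ | $9/8$ | $5/4$ | $4/3$ |

One always has $\operatorname{cap}(S)\ge\max\{q,q^3/n\}$. Following Mennink and Preneel [11], it is conjectured in [14] that this is the correct order up to logarithmic factors. Theorem C agrees with the conjecture for $\alpha\ge3/5$, where the covering arguments already suffice. We do not prove the conjecture for $\alpha<3/5$.

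We end the introduction with some conventions. Logarithms are natural, and $\ell=\lceil\log_2n\rceil$. The letter $C$ denotes an absolute constant. Since $n$ is only an upper bound on the sizes of $X$, $Y$ and $\Sigma$, we assume in Sections 2–4 that it exceeds a suitable absolute constant. This affects only $c_0$ and $c_1$. We have not optimized the powers of $\log n$.

## 2. Preliminaries to the proofs

This section defines the event on which Theorems A and B hold and derives two of its consequences. The randomness of $S$ is used only in Lemma 2.2.

### 2.1. Sets with short descriptions

If $U$ lies in one side of $\Gamma$ and $T\subset\Sigma$, let $N_T(U)$ be the set of vertices joined to $U$ by an edge with colour in $T$. By properness, $|N_T(U)|\le|T||U|$.

**Definition 2.1.** *Descriptions* of vertex sets are built by the following rules.

1. A set $U$ contained in one side has a description of length $|U|+1$.
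2. If $U$ has a description of length $m$, then $N_T(U)$ has one of length $m+|T|+1$.
3. If $U$ and $U'$ have descriptions of lengths $m$ and $m'$, then $U\cap U'$ has one of length $m+m'+1$.

The *complexity* of a set is the least length of a description of it.

In prefix notation, a description is a word whose letters are vertices, colours and three symbols for the rules. Hence at most $(3n+4)^m$ sets have complexity at most $m$.

Let $P_s$ be the adjacency matrix, indexed by $X\cup Y$, of the edges of colour $s$. These edges form a matching, so $P_s$ is symmetric and has operator norm at most $1$. For a symmetric matrix $\Lambda$, put $\sigma_\Lambda=e^\Lambda/\operatorname{tr}e^\Lambda$.

For an integer $m\ge1$, let $\mathcal F_m$ be the family of all sets $\{s\in\Sigma:\varphi(s)\ge\kappa\}$, where $\kappa\in\mathbb R$ and $\varphi$ has one of the following forms:

- $\varphi=r_{U,W}$, where $U$ and $W$ lie on opposite sides and have complexity at most $m$;
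- $\varphi(s)=\operatorname{tr}(\sigma_\Lambda P_s)$, where $\Lambda=\frac1{2j}\sum_{i=1}^{m'}\pm P_{s_i}$ for some $0\le m'\le m$ and some integer $1\le j\le3n$.

**Lemma 2.2.** *If $S$ is $p$-spread, then with probability at least $1-1/n$,*
$$
|S\cap F|\le2p|F|+6m\ell\qquad\text{for all }m\ge1\text{ and }F\in\mathcal F_m. \tag{2.1}
$$

*Proof.* For a fixed set $F$,
$$
\mathbb E\,2^{|S\cap F|}=\sum_{T\subset F}\mathbb P(T\subset S)\le(1+p)^{|F|}\le2^{2p|F|}.
$$
By Markov's inequality, (2.1) fails for a given $m$ and $F$ with probability at most $2^{-6m\ell}\le n^{-6m}$. A function on $\Sigma$ has at most $n+1$ superlevel sets, and so
$$
|\mathcal F_m|\le(n+1)\big((3n+4)^{2m}+3n(2n+1)^m\big)\le n^{4m}.
$$
The total failure probability is at most $\sum_{m\ge1}n^{-2m}\le1/n$. ∎

Until the end of Section 4, we fix a set $S$ that satisfies (2.1). Since $\sum_s r_{U,W}(s)\le|U||W|$, any sets $U,W$ of complexity at most $m$ on opposite sides satisfy
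$$
\big|\{s\in S:r_{U,W}(s)\ge\kappa\}\big|\le\frac{2p|U||W|}{\kappa}+6m\ell\qquad\text{for every }\kappa>0. \tag{2.2}
$$

### 2.2. Expansion of sets with short descriptions

**Lemma 2.3.** *Let $U$ have complexity at most $m$, and assume that $p|U|\le1$. Then there is a set $D$ of at most $14m\ell$ colours such that every vertex is joined to $U$ by at most $14\ell$ edges with colours in $S\setminus D$.*

*Proof.* Put $D_0=\varnothing$. As long as some vertex is joined to $U$ by more than $14\ell$ edges with colours in $S\setminus D_{k-1}$, call one such vertex $v_k$. Let $D_k$ be the set of colours of $S$ that occur between $U$ and $\{v_1,\dots,v_k\}$. By properness, $|D_k|>14k\ell$ for $k\ge 1$.

For $k\le m$, the set $\{v_1,\dots,v_k\}$ has complexity at most $2m$, and (2.2) with $\kappa=1$ gives
$$
|D_k|\le2k+12m\ell\le14m\ell .
$$
So the process stops at some $k<m$, and we take $D=D_k$. ∎

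### 2.3. Popular colours

The next lemma adapts the two covering arguments of [4]. The second one is the random sampling of vertices, used earlier in [2]. In the first one, we replace the sampling of characters by matrix multiplicative weights [15], in the form used for learning quantum states in [1].

**Lemma 2.4.** *If $A\subset X$, $B\subset Y$, $|A|,|B|\le t$ and $\mu\ge1$, then*
$$
\big|\{s\in S:r_{A,B}(s)\ge\mu\}\big|\le C\left(\frac{pt^2}{\mu}+\ell^2\min\left\{\frac{t^2}{\mu^2},\frac t{\sqrt\mu}\right\}\right).
$$

*Proof.* Write $r=r_{A,B}$ and $t_0=\sqrt{|A||B|}$, and let $d$ be the left-hand side. We may assume that $d>0$, so that $\mu\le t_0\le \min\{t,n\}$.

*The first term of the minimum.* The unit vector
$$
x=\frac{\mathbf 1_A}{\sqrt{2|A|}}+\frac{\mathbf 1_B}{\sqrt{2|B|}}
$$
satisfies $\langle x,P_sx\rangle=r(s)/t_0$. Put $j=\lceil3t_0/\mu\rceil\le3n$ and $\delta=1/j$. The function
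$$
\Phi(\Lambda)=\log\operatorname{tr}e^\Lambda-\langle x,\Lambda x\rangle
$$
is nonnegative, and $\Phi(0)\le\log(2n)$.

Suppose that $\langle x,Px\rangle-\operatorname{tr}(\sigma_\Lambda P)>\delta$ for some $P=\pm P_s$. We use the Golden–Thompson inequality $\operatorname{tr}e^{\Lambda+\Lambda'}\le\operatorname{tr}(e^\Lambda e^{\Lambda'})$ for symmetric matrices, together with $e^{\delta P/2}\preceq(1+\delta^2/4)I+\delta P/2$. They give
$$
\Phi(\Lambda+\delta P/2)\le\Phi(\Lambda)+\frac\delta2\big(\operatorname{tr}(\sigma_\Lambda P)-\langle x,Px\rangle\big)+\frac{\delta^2}4\le\Phi(\Lambda)-\frac{\delta^2}4 .
$$
Starting from $\Lambda=0$, at most $4j^2\log(2n)\le64\ell t^2/\mu^2$ such updates are possible. When they end,
$$
\big|\operatorname{tr}(\sigma_\Lambda P_s)-r(s)/t_0\big|\le\mu/(3t_0)\qquad\text{for every }s .
$$
The set $F=\{s:\operatorname{tr}(\sigma_\Lambda P_s)\ge2\mu/(3t_0)\}$ therefore contains $\{r\ge\mu\}$ and is contained in $\{r\ge\mu/3\}$. Thus $|F|\le3t^2/\mu$, and (2.1) gives $d\le6pt^2/\mu+384\ell^2t^2/\mu^2$.

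*The second term of the minimum.* Form $A'\subset A$ and $B'\subset B$ by keeping each vertex independently with probability $\mu^{-1/2}$. Edges of the same colour are disjoint. Hence a colour with $r(s)\ge\mu$ occurs between $A'$ and $B'$ with probability at least $1-(1-1/\mu)^\mu>0.6$. It follows that, with probability at least $0.2$, at least $d/2$ colours of $S$ occur there.

By Markov's inequality, each of the bounds
$$
|A'||B'|\le20t^2/\mu,\qquad |A'|+|B'|\le40t/\sqrt\mu
$$
fails with probability at most $0.05$. Fix $A'$ and $B'$ with all three properties. Then (2.2) with $\kappa=1$ gives $d/2\le40pt^2/\mu+246\,\ell t/\sqrt\mu$. ∎

## 3. Proof of Theorem A

Let $H$ be a $(t,\theta,d)$-graph with $\theta d\le t$ and $pd\le1/2$. Let $h$ be its number of edges and $S_0\subset S$ its set of colours. All degrees in this section are degrees in $H$. Put
$$
L=\ell^{16},\qquad\vartheta=\frac\theta L,\qquad K=\frac t{\theta d}\ge1,\qquad\gamma=\frac{\log d}{\log(1/(pd))}\le\ell .
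$$
We assume that
$$
\log\vartheta\,\log(1/p)>\log d\,\log(t/d) \tag{3.1}
$$
and derive a contradiction.

The right-hand side of (3.1) is nonnegative, so $\theta>L$. By properness, $d\ge\theta>L$. Subtracting $\log\vartheta\log d$ from both sides of (3.1) gives
$$
\vartheta>(LK)^\gamma. \tag{3.2}
$$
We also fix an accuracy, a sampling rate and a bound on complexity:
$$
\eta=\ell^{-3},\qquad\tau=\ell^{-7},\qquad m=\lfloor30\ell^2\tau d\rfloor .
$$
Since $\ell$ is large,
$$
\tau d\ge\tau\theta\ge\ell^9,\qquad 24\tau d+14m\ell\le\eta d. \tag{3.3}
$$

### 3.1. Balanced measures

To be able to discard exceptional colours, we follow a measure on $H$ that uses all colours evenly, both at the next step and at later ones.

An *arc* is an edge of $H$ oriented from its *tail* to its *head*. A *vertex measure* is a nonnegative function on one side of $H$. An *arc measure* is a nonnegative function on the arcs that leave one side of $H$. For either kind of measure, we write $|z|$ for the total mass, $z(g)$ for the integral of a function $g$, and $\|z\|_\infty$ for the largest weight. The tail and head marginals of an arc measure are $z^-$ and $z^+$. For a vertex measure $w$, let
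$$
\vec w(v,u)=\frac{w(v)}{\deg v},\qquad a(w)=\|\vec w\|_\infty=\max_v\frac{w(v)}{\deg v}.
$$

Let $f_{j,s}(v)$ be the probability that the $j$th edge of the simple random walk on $H$ started at $v$ has colour $s$. By properness and the bound on the minimal degree,
$$
0\le f_{j,s}\le1/\theta. \tag{3.4}
$$

Let $0\le\varepsilon\le1/2$ and $1\le k\le2\ell^2$. A vertex measure $w$ is *$(\varepsilon,k)$-balanced* if $|w|\ge1-\varepsilon$ and
$$
w(f_{j,s})\le(4+\varepsilon)/d\qquad\text{for all }s\in S_0,\ 1\le j\le k .
$$
An arc measure $z$ is *$(\varepsilon,k)$-balanced* if $|z|\ge1-\varepsilon$ and, for every $s\in S_0$, each of the following quantities is at most $(4+\varepsilon)/d$:

- the mass of the arcs of colour $s$;
- $z^-(f_{j,s})$ for $1\le j\le k$;
- $z^+(f_{j,s})$ for $1\le j<k$.

Such an arc measure has mass at most $5$, because $|S_0|\le d$. If $w$ is $(\varepsilon,k)$-balanced, then so is $\vec w$: the three quantities are $w(f_{1,s})$, $w(f_{j,s})$ and $w(f_{j+1,s})$.

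### 3.2. Sampling vertices and colours

We use the following form of Bernstein's inequality. Let $Z$ be a sum of independent nonnegative variables, each of which is either constant or bounded by $M$. If $\mathbb EZ\le Q$, $0<\delta\le1$ and $\delta^2Q\ge9\ell M$, then
$$
\mathbb P\big(|Z-\mathbb EZ|>\delta Q\big)\le2\exp\left(-\frac{\delta^2Q}{3M}\right)\le2n^{-3}. \tag{3.5}
$$
Each of the next two proofs applies (3.5) at most $n^2$ times, so all the resulting estimates hold together with positive probability.

**Lemma 3.1.** *Let $z$ be an $(\varepsilon,k)$-balanced arc measure with $\varepsilon\le1/4$ and $\|z\|_\infty\le1/(Lt)$. Then there are a set $R$ of at most $12\tau d$ vertices and an $(\varepsilon+5\eta,k)$-balanced arc measure $z_1$, supported on the arcs of $\operatorname{supp}z$ with head in $R$, such that for every $v$,*
$$
\|z_1\|_\infty\le\frac{t\|z\|_\infty}{\tau d},\qquad z_1^-(v)\le\max\left\{2z^-(v),\frac{18\ell t\|z\|_\infty}{\tau d}\right\}.
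$$

*Proof.* Put each vertex $u$ on the head side of $H$ into $R$, independently, with probability
$$
\rho_u=\min\big\{1,\ \tau d\,(z^+(u)+1/t)\big\}.
$$
Set $z_1(v,u)=z(v,u)\mathbf 1_{\{u\in R\}}/\rho_u$, so that $\mathbb Ez_1=z$. As $\rho_u\ge\tau d/t$, the bound on $\|z_1\|_\infty$ holds. If $\rho_u<1$, then $z^+(u)/\rho_u\le1/(\tau d)$.

Each quantity below is a sum of independent terms indexed by $u$, and the terms with $\rho_u=1$ are constant. We apply (3.5) as follows.

- For $|R|$, take $M=1$, $Q=6\tau d$ and $\delta=1$.
- For $|z_1|$, the nonconstant terms are at most $1/(\tau d)\le\ell^{-9}$. Take $Q=5$ and $\delta=\eta$.
- For $z_1^\pm(f_{j,s})$, the nonconstant terms are at most $1/(\tau d\theta)\le\ell^{-9}/d$, by (3.4). Take $Q=5/d$ and $\delta=\eta$.
- For the mass of a colour, at most one arc of that colour enters $u$. So the terms are at most $t\|z\|_\infty/(\tau d)\le\ell^{-9}/d$. Take $Q=5/d$ and $\delta=\eta$.
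- For $z_1^-(v)$, take $M=t\|z\|_\infty/(\tau d)$, $Q=\max\{z^-(v),9\ell M\}$ and $\delta=1$.

Together these estimates prove the lemma. ∎

**Lemma 3.2.** *Let $z$ be an $(\varepsilon,k)$-balanced arc measure with $\varepsilon\le1/3$ and $k\ge2$, and let $D$ be a set of at most $\eta d$ colours. Then there is $T\subset S_0\setminus D$ with $|T|\le2\tau d$ that has the following property. If $z_2$ is the restriction of $z/\tau$ to the arcs with colours in $T$, then both marginals of $z_2$ are $(\varepsilon+10\eta,k-1)$-balanced, and for every $v$,*
$$
z_2^-(v)\le\max\big\{2z^-(v),\ 18\ell\|z\|_\infty/\tau\big\}.
$$

*Proof.* Put each colour of $S_0\setminus D$ into $T$ independently with probability $\tau$. Then $\mathbb Ez_2\le z$. Every colour has $z$-mass at most $5/d$, so $\mathbb E|z_2|\ge|z|-5\eta$. We apply (3.5) to sums indexed by the colours.

- For $|T|$, take $M=1$, $Q=\tau d$ and $\delta=1$.
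- For $|z_2|$, the terms are at most $5/(\tau d)\le5\ell^{-9}$. Take $Q=5$ and $\delta=\eta$.
- For $z_2^\pm(f_{j,s})$ with $j<k$, the terms are at most $5/(\tau d\theta)\le5\ell^{-9}/d$. Take $Q=5/d$ and $\delta=\eta$.
- For $z_2^-(v)$, the arcs leaving $v$ have distinct colours. Take $M=\|z\|_\infty/\tau$, $Q=\max\{z^-(v),9\ell M\}$ and $\delta=1$. ∎

### 3.3. The two operations

An *$(\varepsilon,k)$-state* is a pair $(U,w)$, where $U$ is a subset of one side of $\Gamma$ and $w$ is an $(\varepsilon,k)$-balanced vertex measure supported in $U$. The set $U$ may contain many vertices outside $H$.

**Lemma 3.3.** *Let $(U,w)$ be an $(\varepsilon,k)$-state with $\varepsilon\le1/4$ and $k\ge2$, and let $U$ have complexity at most $m$. In each of the following cases there is an $(\varepsilon+15\eta,k-1)$-state $(U',w')$ with the stated bounds, such that the complexity of $U'$ exceeds that of $U$ by at most $15\tau d$.*

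1. *(Forward step.) If $p|U|\le1$, then $|U'|\le d|U|$ and $a(w')\le\ell^9a(w)/\theta$.*
2. *(Filter step.) If $a(w)\le1/(Lt)$, then $|U'|\le pd|U|$ and $a(w')\le LK\,a(w)$.*

*Proof.* (1) Let $D$ be the set given by Lemma 2.3. By (3.3), $|D|\le\eta d$. Apply Lemma 3.2 to $\vec w$ and $D$, and put
$$
U'=N_T(U),\qquad w'=z_2^+ .
$$
Then $w'$ is balanced as required and supported in $U'$. Also $|U'|\le d|U|$, and the complexity grows by at most $|T|+1\le15\tau d$.

By the choice of $D$, at most $14\ell$ arcs of $\operatorname{supp}z_2$ enter any vertex. Each has weight at most $a(w)/\tau$. Therefore
$$
a(w')\le\frac{14\ell\,a(w)}{\tau\theta}\le\frac{\ell^9a(w)}\theta .
$$

(2) Apply Lemma 3.1 to $\vec w$ to obtain $R$ and $z_1$. The complexity of $R$ is at most $12\tau d+1\le m$. Let
$$
D=\{s\in S:r_{U,R}(s)\ge p|U|\}.
$$
By (2.2) and (3.3), $|D|\le2|R|+6m\ell\le\eta d$. Apply Lemma 3.2 to $z_1$ and $D$, and put
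$$
U'=U\cap N_T(R),\qquad w'=z_2^- .
$$
Every arc of $\operatorname{supp}z_2$ goes from $U$ to $R$ and has its colour in $T$. So $w'$ is supported in $U'$, and it is $(\varepsilon+15\eta,k-1)$-balanced. The complexity grows by at most $|R|+|T|+3\le15\tau d$. Since $T\subset S\setminus D$,
$$
|U'|\le\sum_{s\in T}r_{U,R}(s)\le pd|U| .
$$
Finally, $t/d=\theta K$, and the two lemmas give
$$
w'(v)\le\max\big\{4w(v),\ 36\ell\tau^{-2}\theta K\,a(w)\big\}.
$$
Dividing by $\deg v\ge\theta$, we get $a(w')\le36\ell^{15}K\,a(w)\le LK\,a(w)$. ∎

### 3.4. The iteration

*Proof of Theorem A.* We first fix the order of the steps. Put $y_0=d$. If $py_i\le1$, step $i+1$ is a forward step and $y_{i+1}=dy_i$. Otherwise it is a filter step and $y_{i+1}=pdy_i$. In both cases $y_{i+1}\ge d$.

Suppose that the first $i$ steps consist of $b_i$ forward steps and $g_i$ filter steps. Then $y_i=d\cdot d^{b_i}(pd)^{g_i}$, and $y_i\ge d$ means that
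$$
g_i\le\gamma b_i. \tag{3.6}
$$
We stop at the first index $I$ with $b_I=\ell$. By (3.6), this index exists and $I\le\ell+\ell^2$.

We claim that for $0\le i\le I$ there is a $\big(15(i+1)\eta,\ 2\ell^2-i-1\big)$-state $(U_i,w_i)$ such that $U_i$ has complexity at most $15(i+1)\tau d$, $|U_i|\le y_i$, and
$$
a(w_i)\le\frac Kt\,\ell^{7-7b_i}\,(LK)^{g_i-\gamma b_i}. \tag{3.7}
$$
Throughout this range of $i$, these bounds imply the standing assumptions of Lemma 3.3 on $\varepsilon$, $k$ and the complexity.

For $i=0$, let $z$ give weight $1/h$ to every arc from $X$ to $Y$. If the random walk starts from either marginal of $z$, each of its edges is uniformly distributed in $H$. So $z$ is $(0,2\ell^2)$-balanced, by Definition 1.1. Moreover, $\|z\|_\infty\le1/(\theta t)\le1/(Lt)$. Apply Lemma 3.1, and put $U_0=R$ and $w_0=z_1^+$. Then $|U_0|\le12\tau d\le d$ and
$$
a(w_0)\le\|z_1\|_\infty\le\frac1{\tau d\theta}=\frac{\ell^7K}t .
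$$
This proves the claim for $i=0$.

Assume the claim for some $i<I$. If the next step is a forward step, then $p|U_i|\le py_i\le1$, and the first part of Lemma 3.3 applies. By (3.2), it multiplies the bound on $a(w_i)$ by
$$
\ell^9/\theta=\ell^{-7}/\vartheta\le\ell^{-7}(LK)^{-\gamma},
$$
which gives (3.7) for $i+1$.

If the next step is a filter step, then (3.6) at time $i+1$ reads $g_i+1\le\gamma b_i$. In particular $b_i\ge1$, and (3.7) gives
$$
a(w_i)\le\frac Kt\cdot\frac1{LK}=\frac1{Lt}.
$$
So the second part of Lemma 3.3 applies, and again (3.7) holds for $i+1$. In both cases Lemma 3.3 also gives the required bounds on size, balance and complexity. The claim follows.

At time $I$, the inequalities (3.6), (3.7) and $K\le t$ give $a(w_I)\le\ell^{7-7\ell}$. Hence
$$
\frac12\le|w_I|\le h\,a(w_I)\le n^2\ell^{7-7\ell}\le4^\ell\,\ell^{7-7\ell},
$$
which is false for large $\ell$. Thus (3.1) is impossible. We have shown that whenever (2.1) holds,
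$$
\log\big(\theta/\ell^{16}\big)\,\log(1/p)\le\log d\,\log(t/d). \tag{3.8}
$$
Together with Lemma 2.2, this proves Theorem A. ∎

## 4. Proof of Theorem B

From a pair of sets that violates the bound, we extract a $(t,\theta,d)$-graph. Lemma 2.4 confines $d$ to the range $\theta^2\le d\le t/\theta$, and (3.8) excludes that range.

Assume (2.1), and write $\Theta=\Theta_p(t)$. Suppose that $|A|,|B|\le t\le n$ and
$$
e_S(A,B)>\ell^{25}t\,\Theta .
$$
Split the colours of $S$ that occur between $A$ and $B$ into the classes $\mu\le r_{A,B}(s)<2\mu$, for $\mu=1,2,4,\dots$. At most $\ell+1$ classes are nonempty. Choose the class that carries the most edges. Say that it has $d$ colours and $h_0$ edges, so that $d\mu\le h_0\le2d\mu$. Then
$$
\lambda:=\frac{d\mu}t\ge\frac{e_S(A,B)}{2(\ell+1)t}\ge\ell^{23}\Theta .
$$

Multiplying the bound of Lemma 2.4 by $\mu/t$ gives
$$
\lambda\le C\big(pt+\ell^2\min\{t/\mu,\sqrt\mu\}\big).
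$$
As $pt\le\Theta$, the first term can be absorbed, and $\lambda\le\ell^3\min\{t/\mu,\sqrt\mu\}$. Substituting $\mu=\lambda t/d$, we obtain $\lambda^2\le\ell^3d$ and $\lambda d\le\ell^6t$. So $\theta=\lambda/\ell^6$ satisfies
$$
\theta\ge\ell^{17}\Theta,\qquad\theta^2\le d\le t/\theta,\qquad pd\le pt/\theta\le1/2. \tag{4.1}
$$

Start from the $h_0$ edges of the chosen class, and repeatedly delete a vertex of degree less than $h_0/(4t)$. There are at most $2t$ vertices, so the remaining graph $H$ has $h\ge h_0/2\ge\theta t$ edges. Its minimal degree is at least $h_0/(4t)\ge\theta$. Each colour occurs at most $2\mu\le2h_0/d\le4h/d$ times. Thus $H$ is a $(t,\theta,d)$-graph, and (3.8) applies to it. With $\vartheta=\theta/\ell^{16}>\Theta\ge1$, it reads
$$
\log\vartheta\,\log(1/p)\le\log d\,\log(t/d). \tag{4.2}
$$

If $t\le1/p$, we bound the right-hand side of (4.2) by $(\log t)^2/4$. This gives $\vartheta\le\Theta$, a contradiction.

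If $t>1/p$, then $\vartheta>\Theta\ge(pt^2)^{1/4}\ge t^{1/4}$, and (4.1) gives $d\ge\vartheta^2\ge\sqrt t$. The function $x\mapsto x(\log t-x)$ decreases for $x\ge\frac12\log t$. Hence
$$
\log\vartheta\,\log(1/p)\le2\log\vartheta\,\log(t/\vartheta^2).
$$
Since $\log\vartheta>0$, it follows that $\vartheta^4\le pt^2$. So $\vartheta\le\Theta$, again a contradiction.

Therefore $e_S(A,B)\le\ell^{25}t\,\Theta_p(t)$ for all $t$, $A$ and $B$ whenever (2.1) holds. Lemma 2.2 completes the proof. ∎

## 5. Proof of Theorem C

Let $\Gamma$ be the complete bipartite graph between two copies of $G$, and give the edge $(a,b)$ the colour $ab$. The cancellation laws show that this colouring is proper. If $|T|=k\le q$, then
$$
\mathbb P(T\subset S)=\prod_{i=0}^{k-1}\frac{q-i}{n-i}\le(q/n)^k ,
$$
so $S$ is $p$-spread with $p=q/n=n^{\alpha-1}$.

Apply Theorem B with $t=q$. The conditions $t\le p^{-1}$ and $t\le p^{-3/2}$ become $\alpha\le1/2$ and $\alpha\le3/5$. In the three ranges of $\alpha$, the value of $\Theta_p(q)$ is, respectively,
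$$
q^{\frac{\alpha}{4(1-\alpha)}},\qquad(q^3/n)^{1/4},\qquad q^2/n .
$$
Multiplying by $q$ gives the result. ∎

## 6. Remarks on the remaining gap

The inequality of Theorem A can be sharp up to its logarithmic factor. Let $V$ be a subgroup of order $t$, and suppose that $d=|S\cap V|$ is within a factor $2$ of $pt$, with $1\le d^2\le t$ and $pd\le1/2$. The edges of $V\times V$ with colours in $S$ form a $(t,d,d)$-graph. For this graph $\log(t/d)=\log(1/p)+O(1)$, so the exponential in Theorem A is of order $d$.

This example is consistent with the sum-capture conjecture, and we do not claim that the exponents in Theorems B and C are optimal. At $q=n^{1/2}$, the configuration that our proof cannot exclude has degree about $q^{1/4}$ and uses about $q^{1/2}$ colours. Each colour then appears on about $q^{3/4}$ edges. For these parameters, both the bound $\theta^2\le d$ in (4.1) and the inequality (4.2) are essentially equalities.

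Finally, the argument bounds $e_S(A,B)$ only from above. It therefore gives no improvement of the bound of [4] on independence numbers.
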